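\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\UHF}{UHF}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}
\title[Dyadic wavelets of arbitrary genus and the Cuntz relations]
{Dyadic wavelets of arbitrary genus and their representations of the Cuntz relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose and classify the representations of the Cuntz algebra $\cO_2$
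defined by polynomial quadrature mirror filters, in every degree and for complex
coefficients. Such a representation is irreducible exactly when more than two
powers of $z$ occur in the filters and the differences of the exponents have no
common factor. In particular the Haar system is the only compactly supported
orthonormal dyadic wavelet system with a reducible representation. We find all
unitary equivalences between the summands. Besides the evident ones there is a
single exceptional family, made of filters with four terms. The classification
is special to scale two: when larger scales are allowed, every finite-dimensional
$C^*$-algebra is the commutant for some compactly supported orthonormal wavelet
system.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the representation of the Cuntz algebra $\cO_2$
attached to a compactly supported wavelet of scale two. We decompose it into
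irreducibles for filters of every length, and we decide when two summands are
unitarily equivalent. No genericity assumption is made. The decomposition turns
out to depend only on which powers of $z$ occur in the filters.

The connection between subband filters and the relations of Cuntz \cite{Cun77}
was developed by Bratteli and Jorgensen \cite{BJ97}. Bratteli, Evans and
Jorgensen \cite{BEJ} proved that polynomial filters give finite sums of
irreducibles, and reduced the commutant to a matrix eigenvalue problem. They
solved this problem on the circle of real low-pass filters of degree three. There
the representations are irreducible and mutually disjoint, except at two points,
where they have two and three summands. Genus two in arbitrary scale was studied
in \cite{BJloop}, and methods that apply to one given filter are found in
\cite{DKS,Kri}. Jorgensen \cite{Jor01} showed that irreducibility and
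inequivalence hold generically in higher genus. A criterion for all filters was
announced in \cite{JorICMP}, but it needs correction; see Remark \ref{rem:ann}.

We first recall the construction. A \emph{filter system} of scale $N$ is a tuple
$m=(m_0,\dots,m_{N-1})$ of Laurent polynomials such that the matrix
$N^{-1/2}\bigl(m_i(e^{2\pi\sqrt{-1}\,j/N}z)\bigr)_{i,j}$ is unitary for all
$z\in\T$. The operators
\[
 (S_if)(z)=m_i(z)f(z^N)
\]
on $L^2(\T)$ then satisfy $S_i^*S_j=\delta_{ij}1$ and $\sum_iS_iS_i^*=1$, so they
define a representation $\pi_m$ of $\cO_N$. The system is \emph{low-pass} if
$m_0(1)=\sqrt N$, and it then defines a compactly supported scaling function and
wavelets. By Cohen's criterion \cite{Coh,Dau,BJbook}, the integer translates of
the scaling function are orthonormal if and only if the set
$\{z\in\T:|m_0(z)|=\sqrt N\}$ contains no cycle of $z\mapsto z^N$ other than
$\{1\}$. In that case we call the system \emph{orthonormal}.

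Now let $N=2$, and call $m$ a \emph{filter pair}. Write
$m(z)=\sum_l\mathbf a_lz^l$ with $\mathbf a_l\in\C^2$, and put
$\supp m=\{l:\mathbf a_l\ne0\}$. Let $p$ be the greatest common divisor of the
differences of the elements of $\supp m$. Unitarity forces both parities to occur
in $\supp m$, so $p$ is odd. We call $m$ \emph{primitive} if $p=1$, and
\emph{monomial} if $\supp m$ has two elements. The Haar pair $(1+z,1-z)/\sqrt2$ is
both. Every pair has the form $m(z)=z^a\mu(z^p)$ with $\mu$ a primitive pair.

Let $\mu=\sum_l\mathbf a_lz^l$ be primitive, and let $O\subset\Q/\Z$ be a
\emph{cycle}, that is, a periodic orbit of $x\mapsto2x$. On
$\ell^2(\{x\in\Q:x+\Z\in O\})$ define a representation $\pi_{\mu,O}$ by
\[
 S_ie_x=\sum_la_l^{(i)}e_{2x+l},\qquad \mathbf a_l=(a_l^{(0)},a_l^{(1)}).
\]
Conjugation by multiplication with $z^a$ changes $\pi_m$ into $\pi_{z^am}$. The
identification $z^n\mapsto e_{n/p}$ therefore gives
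\begin{equation}\label{eq:dec}
 \pi_{z^a\mu(z^p)}\cong\bigoplus_{O\subset\frac1p\Z/\Z}\pi_{\mu,O}.
\end{equation}
Denote the number of terms by $\cyc(p)$; it is $1$ only for $p=1$. As usual,
$\UHF_N\subset\cO_N$ is the closed span of the $s_Is_J^*$ with $|I|=|J|$.

\begin{theorem}\label{thm:main}
Let $\mu,\mu'$ be primitive filter pairs which are not monomial, and let $O,O'$
be cycles.
\begin{enumerate}
\item[(a)] $\pi_{\mu,O}$ is irreducible. Its restriction to $\UHF_2$ is the sum
of $|O|$ mutually disjoint irreducible representations.
\item[(b)] $\pi_{\mu,O}\cong\pi_{\mu',O'}$ if and only if there are
$\epsilon=\pm1$ and $a\in\Z$ such that $O'=\epsilon O$ and the pair
$\tilde\mu(z)=z^a\mu'(z^\epsilon)$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $\tilde\mu=\eta\mu$, where $\eta^{|O|}=1$.
\item[(ii)] $O=\{0\}$, the set $\supp\mu$ is a translate of
$\{0,1,2^t,2^t+1\}$ for some $t\ge1$, and $\tilde\mu$ arises from $\mu$ by
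multiplying the lowest coefficient by some $\zeta\in\T$ and the highest by
$\bar\zeta$.
\end{enumerate}
\item[(c)] $\pi_{\mu,O}$ is disjoint from $\pi_m$ for every monomial pair $m$.
\end{enumerate}
\end{theorem}

The monomial pairs give, up to a change of generators, the permutative and atomic
representations classified in \cite{BJ99,DP}. So the theorem covers all the
remaining polynomial representations of scale two.

\begin{corollary}\label{cor:main}
Let $m(z)=z^a\mu(z^p)$ be a filter pair, with $\mu$ primitive.
\begin{enumerate}
\item[(a)] $\pi_m$ is a sum of mutually inequivalent irreducibles. Their number
is $\cyc(p)+1$ if $m$ is monomial, and $\cyc(p)$ otherwise. Thus $\pi_m$ is
irreducible if and only if $m$ is primitive and not monomial.
\item[(b)] If $m$ is orthonormal, then $\pi_m$ is irreducible, even on $\UHF_2$,
unless $m$ is a Haar pair $z^a(1+z,\kappa(1-z))/\sqrt2$ with $\kappa\in\T$.
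\item[(c)] Fix a genus $d\ge1$ and consider the low-pass pairs with
\begin{equation}\label{eq:std}
 m_0(z)=\sum_{l=0}^{2d-1}a_lz^l,\qquad m_1(z)=-z^{2d-1}\overline{m_0(-z)}
 \qquad(z\in\T).
\end{equation}
Two different such pairs give inequivalent representations. These are disjoint if
both pairs are primitive.
\end{enumerate}
\end{corollary}

The circle of \cite{BEJ} is the case $d=2$ with real coefficients, and its two
singular points are the monomial pairs with $p=1$ and $p=3$. Part (b) applies,
for example, to all Daubechies filters of length at least four.

One would like the same statements in every scale. They fail for each $N\ge3$
(Remark \ref{rem:three}), and for large $N$ there is no restriction on the
commutant beyond its finite dimension.

\begin{theorem}\label{thm:N}
Let $\mathfrak B\neq0$ be a finite-dimensional $C^*$-algebra, and let $N\ge3$ and
$N>\dim\mathfrak B$. There is an orthonormal filter system $m$ of scale $N$ such
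that the commutant of $\pi_m$ is isomorphic to $\mathfrak B$.
\end{theorem}

The main step towards Theorem \ref{thm:main} is to find the minimal invariant
subspaces of the slant-Toeplitz matrices of $S_0^*$ and $S_1^*$. It starts from
the invertibility of certain Sylvester matrices, a familiar tool in the study of
local linear independence of scaling functions \cite{Lem}. Nielsen \cite{Nie}
recently used such invertibility to exclude common invariant subspaces for a
different pair, the two transition matrices of a single Daubechies mask. Here we
use in addition that a quotient of two of these matrices splits into two
triangular Toeplitz blocks (Lemma \ref{lem:pencil}).

\section{Finitely correlated representations of $\cO_N$}

The facts in this section are essentially contained in \cite{BJKW} and
\cite{DKS}. We include short proofs in the form needed.

Let $S_0,\dots,S_{N-1}$ satisfy the Cuntz relations, and put
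$S_I=S_{i_1}\cdots S_{i_t}$ and $\lambda(Y)=\sum_iS_iYS_i^*$. A subspace $M$ is
\emph{co-invariant} if $S_i^*M\subset M$ for all $i$. The closed span $[M]$ of
the spaces $S_IM$ is then reducing. If $M$ is closed with projection $P$, the
projections $P_t=\lambda^t(P)$ increase to the projection onto $[M]$. We call $M$
\emph{cyclic} if $[M]$ is the whole space. We call $M$ \emph{minimal} if it is
nonzero, finite-dimensional and co-invariant, and has no proper nonzero
co-invariant subspace.

\begin{lemma}\label{lem:fc}
Let $M$ and $M'$ be minimal for representations $S_i$ and $S_i'$.
\begin{enumerate}
\item[(a)] The representation on $[M]$ is irreducible. If $S_i=S_i'$ and
$M\perp M'$, then $[M]\perp[M']$.
\item[(b)] The representations on $[M]$ and $[M']$ are equivalent if and only if
some unitary $M\to M'$ intertwines $S_i^*$ with $S_i'^*$ for all $i$. Every
unitary equivalence $[M]\to[M']$ maps $M$ onto $M'$.
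\end{enumerate}
\end{lemma}

\begin{proof}
By the Cuntz relations, $\langle S_I\xi,S_J\xi'\rangle$ is zero or has one of the
forms $\langle S_K^*\xi,\xi'\rangle$, $\langle\xi,S_K^*\xi'\rangle$. This gives
the orthogonality in (a) and the ``if'' part of (b).

Let $X\colon[M]\to[M']$ be a nonzero intertwiner. It intertwines the adjoints as
well. The operators $P_t'XP_t=\sum_{|I|=t}S_I'(P'XP)S_I^*$ have norm $\|P'XP\|$
and tend strongly to $X$. Hence $\|X\|=\|P'XP\|$, and so the subspace
\[
 \{\xi\in M: X\xi\in M',\ X^*X\xi=\|X\|^2\xi\}
\]
is nonzero. It is co-invariant, so it equals $M$. Thus $X^*X$ is scalar on $[M]$,
and $XM=M'$ by minimality of $M'$. This proves (b). Taking $X$ to be a projection
gives irreducibility.
\end{proof}

\begin{lemma}\label{lem:uhf}
If $M$ is minimal, the commutant $\mathcal C$ of $\UHF_N$ on $[M]$ is spanned by
operators $Y$ such that $S_iY=\eta YS_i$ for all $i$, for some
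$\eta=\eta(Y)\in\T$.
\end{lemma}

\begin{proof}
The map $\lambda$ is an automorphism of $\mathcal C$, with inverse
$Y\mapsto S_0^*YS_0$. Since $P\lambda(Y)P$ depends only on $PYP$, it induces a
surjection, hence a bijection, of the finite-dimensional space $P\mathcal CP$.
So $PYP=0$ implies $P_tYP_t=\lambda^t(P\lambda^{-t}(Y)P)=0$ for all $t$, and then
$Y=0$. Therefore $\mathcal C$ is finite-dimensional, and the isometry $\lambda$
is diagonalizable on it. If $\lambda(Y)=\eta Y$, then
$S_iY=\lambda(Y)S_i=\eta YS_i$.
\end{proof}

\section{Polynomial representations of scale two}

Let $f=\sum f_nz^n$ be a Laurent polynomial. Its \emph{exponents} are the $n$
with $f_n\ne0$, and its \emph{width} is the highest exponent minus the lowest.
For real $a<b$ let $\cP(a,b)$ be the span of the $z^n$ with $a<n<b$. For a
subspace $M$ put $M(a,b)=M\cap\cP(a,b)$. Closed and half-open intervals are used
in the same way. Put $\ev(f)=\sum f_{2n}z^n$.

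Given a filter pair $m$, let $h=\overline m=\sum_l\mathbf b_lz^l$ on $\T$. This is
again a filter pair, and
\[
 A_if:=S_i^*f=\ev(h_if),\qquad
 A_iz^n=\sum_{l\equiv n\ (\mathrm{mod}\ 2)}b_l^{(i)}z^{(n+l)/2}.
\]
We write $A_I=S_I^*$. Replacing $m$ by $Um$, with $U\in\mathrm U(2)$ constant,
does not change the co-invariant subspaces. Call $h$ \emph{normalized} if its
lowest exponent is $0$, its highest is $D$, and $\mathbf b_0$, $\mathbf b_D$ are
multiples of $(1,0)$, $(0,1)$ respectively. The next lemma is the first step of
the usual factorization of filter banks; compare \cite{Pol,BJloop}.

\begin{lemma}\label{lem:norm}
The lowest and highest coefficients of a filter pair are orthogonal. Hence $h$
can be normalized by replacing $m$ with some $z^aUm$. If $h$ is normalized, then
$D$ is odd and
\begin{equation}\label{eq:det}
 h_0(z)h_1(-z)-h_1(z)h_0(-z)=2\kappa z^D,\qquad|\kappa|=1.
\end{equation}
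There is $E<D$ such that the extreme exponents of $h_0$ are $0,E$ and those of
$h_1$ are $D-E,D$. Either $E=0$ and $m$ is monomial, or $E$ is odd and $m$ is not
monomial.
\end{lemma}

\begin{proof}
Orthogonality is read from the top coefficient in $|h_0|^2+|h_1|^2=2$. The left
side of \eqref{eq:det} is an odd Laurent polynomial of modulus $2$ on $\T$, so it
equals $2\kappa z^L$ with $L$ odd. Unitarity then gives
$h_1(-z)=\kappa z^L\overline{h_0(z)}$. So if $h_0$ has extreme exponents $0,E$,
those of $h_1$ are $L-E,L$, and $L=D$. If $E>0$, the coefficient of $z^E$ in
$|h_0(z)|^2+|h_0(-z)|^2=2$ shows that $E$ is odd. Then $0,E,D-E,D$ are four
distinct elements of $\supp h$.
\end{proof}

The first assertion of the next lemma is a case of \cite[Corollary 3.3]{BEJ}.

\begin{lemma}\label{lem:cyc}
If $h$ is normalized, $\cP[0,D]$ is co-invariant and cyclic. If $E>0$, so is
$\cK=\cP(0,D)$.
\end{lemma}

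\begin{proof}
Co-invariance is clear. For $|I|=t$, the exponents of $A_Iz^n$ lie between
$2^{-t}n$ and $D+2^{-t}(n-D)$, and hence in $[0,D]$ for large $t$. Since
$z^n=\sum_{|I|=t}S_IA_Iz^n$, the space $\cP[0,D]$ is cyclic. Let $P$ project onto
$\cK$ and let $f\in\cP[0,D]$. Then
\[
 \|f-P_tf\|^2=\sum_{|I|=t}\|(1-P)A_If\|^2
 =|b^{(0)}_0|^{2t}|f_0|^2+|b_D^{(1)}|^{2t}|f_D|^2 .
\]
If $E>0$ this tends to $0$, because $h_0,h_1$ are unit vectors in $L^2(\T)$ with
at least two terms each.
\end{proof}

The following lemma is where the scale two is essential.

\begin{lemma}\label{lem:pencil}
Let $L$ be odd. Let $u,v$ be polynomials of degree at most $L$ with
$u_0u_L\ne0$ and
\[
 u(z)v(-z)-v(z)u(-z)=\delta z^L,\qquad\delta\neq0.
\]
Put $B_uf=\ev(uf)$ and $B_vf=\ev(vf)$. Let $\sum q_iz^{2i}$ and
$\sum q_i'z^{-2i}$ \textup($i\ge0$\textup) be the even parts of the expansions of
$v/u$ at $0$ and at $\infty$. Let $c$ be real, with $2c$ not an odd integer. Then
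$B_u$ maps $\cP(2c,2c+L)$ bijectively onto $\cP(c,c+L)$, and the operator
$B_vB_u^{-1}$ on $\cP(c,c+L)$ is given by
\[
 (B_vB_u^{-1}f)_n=
 \begin{cases}
 \sum_{i\ge0}q_if_{n-i},& n<c+L/2,\\
 \sum_{i\ge0}q_i'f_{n+i},& n>c+L/2.
 \end{cases}
\]
In particular it preserves both $\cP(c,c+L/2)$ and $\cP(c+L/2,c+L)$.
\end{lemma}

\begin{proof}
Let $\phi\in\cP(2c,2c+L)$. Clearly $B_u\phi,B_v\phi\in\cP(c,c+L)$. From
$2(B_u\phi)(z^2)=u(z)\phi(z)+u(-z)\phi(-z)$ and its analogue for $v$ we get
\begin{equation}\label{eq:key}
 (B_v\phi)(z^2)-\frac{v(z)}{u(z)}\,(B_u\phi)(z^2)
 =\frac{\delta}{2}\,\frac{z^L\phi(-z)}{u(z)} .
\end{equation}
The expansion of the right side at $0$ has only exponents above $2c+L$. Its
expansion at $\infty$ has only exponents below $2c+L$. Taking even parts gives
the two formulas, with $f=B_u\phi$.

Since $c+L/2\notin\Z$, these formulas determine $B_v\phi$. So $B_u\phi=0$ implies
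$B_v\phi=0$, and then $\phi=0$ by \eqref{eq:key}. Finally, the two spaces both
have dimension $L$ if $2c\notin\Z$, and both have dimension $L-1$ if $c\in\Z$.
\end{proof}

\section{Classification of the polynomial representations of scale two}

\subsection{The monomial case}\label{ss:mono}

This case is known \cite{BJ99,DP}, and we record only what we need. Let $h$ be
normalized with $E=0$, so $D=p$. For $0\le n\le p$ exactly one of $A_0z^n$,
$A_1z^n$ is nonzero, according to the parity of $n$. It is a multiple of
$z^{n/2}$ or of $z^{(n+p)/2}$. The resulting permutation of $\{0,\dots,p\}$ fixes
$0$ and $p$ and acts by halving modulo $p$ elsewhere, so it has $\cyc(p)+1$
orbits.

The word $I$ of length $t$ with $A_Iz^n\neq0$ determines $n$ modulo $2^t$. So for
$2^t>p$ each $A_I$ acts on $\cP[0,p]$ as a multiple of a matrix unit. It follows
that the spans of the orbits are minimal and mutually non-isomorphic. By Lemmas
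\ref{lem:fc} and \ref{lem:cyc}, $\pi_m$ is a sum of $\cyc(p)+1$ inequivalent
irreducibles, whose minimal subspaces have total dimension $p+1$. On each of
these subspaces $A_0$ or $A_1$ is nilpotent.

\subsection{The non-monomial case: minimal subspaces}

Let $h$ be normalized with $E$ odd, and write
\[
 D=E+2k,\qquad h_1=z^{2k}g,\qquad k\ge1 .
\]
Both $h_0$ and $g$ have extreme exponents $0$ and $E$. The number $p$ is the
greatest common divisor of $\supp h$, so it divides $E$ and $k$. For a
$p$-periodic set $Z\subset\Z$ put $\cK_Z=\spn\{z^n:n\in Z,\ 0<n<D\}$.

\begin{theorem}\label{thm:min}
The minimal subspaces of $\cK$ are exactly the spaces $\cK_Z$, where $Z$ is the
preimage in $\Z$ of a cycle of doubling on $\Z/p\Z$.
\end{theorem}

\begin{proof}
These spaces are nonzero and co-invariant, and $\cK$ is their orthogonal sum. So
it suffices to show that a minimal subspace $M\subset\cK$ has the form $\cK_Z$
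for a $p$-periodic set $Z$ which is closed under doubling.

The reflection $f\mapsto z^Df(1/z)$ carries $(A_1,A_0)$ to the operators of the
normalized pair $z^D(h_1(1/z),h_0(1/z))$, which has the same $E$ and $k$. This is
the symmetry referred to below.

\smallskip\noindent\emph{Step 1. $M$ splits at $D/2$.}
Apply Lemma \ref{lem:pencil} with $u=h_0+h_1$, $v=h_1$, $L=D$ and $c=0$. The
operator $A_0+A_1$ is invertible on $\cK$, and hence on $M$. So
$R=A_1(A_0+A_1)^{-1}$ preserves $M$. The function $v/u$ vanishes to order exactly
$2k$ at $0$ and equals $1$ at $\infty$. Thus $R-1$ is nilpotent on $\cP(D/2,D)$.
On $\cP(0,D/2)$ the operator $R$ is nilpotent, with kernel $\cP(E/2,D/2)$ and
range $\cP(k,D/2)$. The spectral projections of $R$ preserve $M$, so
\[
 M=M(0,D/2)\oplus M(D/2,D).
\]

\smallskip\noindent\emph{Step 2. Windows of length $E$.}
For $c\in(0,2k)\setminus\Z$ put $M_c=M(c,c+E)$. This space depends only on the
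integer part of $c$. Lemma \ref{lem:pencil}, with $L=E$ and $(u,v)$ equal to
$(h_0,g)$ or $(g,h_0)$, shows that the maps
\begin{equation}\label{eq:win}
 A_0\colon M_c\to M_{c/2},\qquad A_1\colon M_c\to M_{c/2+k}
\end{equation}
are injective. Choose $c$ with $\dim M_c$ maximal. Its images under compositions
of $c\mapsto c/2$ and $c\mapsto c/2+k$ are non-integers, and are dense in
$(0,2k)$. Hence $\dim M_c$ is constant, and the maps \eqref{eq:win} are bijective.

We claim that
\begin{equation}\label{eq:sum}
 M=\sum_cM_c .
\end{equation}
The sum is co-invariant, so we need only show that it is nonzero. Among the
nonzero $f\in M$ of least width $w$, take one whose lowest exponent $a>0$ is
least. Both $A_if$ have width at most $(w+E)/2$, and one of them is nonzero, so
$w\le E$. If $w=E$, that one has width exactly $E$, which forces $a$ to be even.
But then $A_0f$ has lowest exponent $a/2<a$ and width at most $E$, contrary to
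our choice. So $w<E$, and $f$ lies in some $M_c$.

Now let $0<c<k$ with $2c\notin\Z$. Put $\Theta_c=A_1A_0^{-1}$, where $A_0$ is
restricted to $\cP(2c,2c+E)$. This is a bijection of $\cP(c,c+E)$ onto
$\cP(c+k,c+k+E)$, and it maps $M_c$ onto $M_{c+k}$. By Lemma \ref{lem:pencil} it
respects the two halves of these windows. So it restricts to a bijection of
$M(c,c+E/2)$ onto $M(c+k,c+k+E/2)$, and
\begin{equation}\label{eq:theta}
 (\Theta_cf)_{n+k}=\sum_{i\ge0}q_if_{n-i}\qquad(n<c+E/2).
\end{equation}
Here the $q_i$ come from $g/h_0$. They do not depend on $c$, and $q_0\ne0$. In
particular $\Theta=\Theta_{1/4}$ is a bijection
\begin{equation}\label{eq:theta0}
 \Theta\colon M(0,E/2)\to M(k,D/2)
\end{equation}
which raises lowest exponents by $k$.

\smallskip\noindent\emph{Step 3. Two further splittings.}
The operator $R$ maps $M(0,D/2)$ into $M(k,D/2)$, with kernel $M(E/2,D/2)$. By
\eqref{eq:theta0},
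\[
 \dim M(0,D/2)\le\dim M(0,E/2)+\dim M(E/2,D/2).
\]
Together with Step 1 and symmetry, this gives
\begin{equation}\label{eq:four}
 M=M(0,E/2)\oplus M(E/2,D/2)\oplus M(D/2,D/2+k)\oplus M(D/2+k,D).
\end{equation}

\smallskip\noindent\emph{Step 4. The two middle summands are spanned by monomials.}
For an integer $n\in(0,2k)$, the adjacent windows $M[n,n+E)$ and $M(n,n+E]$ have
equal dimension. Each contains $M(n,n+E)$ with codimension at most one. Call $n$
\emph{active} if the two windows differ. In that case the first contains an
element $f^{(n)}$ with lowest exponent $n$, and the second contains an element
with highest exponent $n+E$. By \eqref{eq:sum}, $M$ is spanned by $M[2k,D)$ and
the $f^{(n)}$. This and the mirror argument show that, for $0<n<2k$,
\begin{equation}\label{eq:act}
\begin{split}
 n\text{ is active}&\iff n\text{ is a lowest exponent in }M\\
 &\iff n+E\text{ is a highest exponent in }M .
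\end{split}
\end{equation}

Let $n$ be odd and active, and put $j=(n+E)/2$. Then $A_0$ maps both adjacent
windows bijectively onto the same space $M_{n/2}$. So $A_0f=0$ for some nonzero
$f\in M[n,n+E]$, and $f=S_1\phi$ with $\phi=A_1f\in M$. The width of $S_1\phi$ is
$E$ plus twice the width of $\phi$. Hence $\phi$ is a monomial, and comparison of
lowest exponents shows that it is a multiple of $z^{j+k}$. Exchanging the roles
of $A_0$ and $A_1$ gives $z^j\in M$ as well.

Conversely, let $\phi\in M(E/2,D/2)$ have lowest exponent $j$. Then
$S_0\phi\in\cK$ and $(A_0+A_1)S_0\phi=\phi$, so $S_0\phi\in M$ by Step 1. Its
lowest exponent is $2j-E\in(0,2k)$, which is therefore active. So $z^j\in M$. We
may subtract a multiple of $z^j$ from $\phi$ and repeat. If
$\phi\in M(D/2,D/2+k)$ has lowest exponent $j+k$, the same argument applies to
$S_1\phi$, whose lowest exponent is again $2j-E$.

Let $Z$ be the $k$-periodic subset of $\Z$ defined by
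\begin{equation}\label{eq:Z}
 j\in Z\iff 2j-E\text{ is active}\qquad(E/2<j<D/2).
\end{equation}
We have shown that $M(E/2,D/2+k)$ is spanned by the monomials with exponents in
$Z\cap(E/2,D/2+k)$. Call an integer \emph{foreign} if it is not in $Z$. By
\eqref{eq:four},
\begin{equation}\label{eq:centre}
 \text{no element of $M$ has a foreign exponent in }(E/2,D/2+k).
\end{equation}

\smallskip\noindent\emph{Step 5. The symmetries of $Z$.}
By \eqref{eq:theta0} and \eqref{eq:four}, an integer $n\in(0,E/2)$ is a lowest
exponent in $M$ if and only if $n+k$ is. So the lowest exponents in $M$ that lie
in $(0,D/2+k)$ are exactly the elements of $Z$ in this interval. By symmetry the
same holds for the highest exponents in $(E/2,D)$. In particular $Z$ is nonempty.

Now \eqref{eq:act} says that, for $0<n<2k$,
\[
 n\in Z\iff n\text{ is active}\iff n+E\in Z .
\]
Hence $Z+E=Z$, and \eqref{eq:Z} becomes $j\in Z\iff2j\in Z$, valid for all $j$ by
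periodicity. Let $s$ be the least period of $Z$. It divides $k$ and $E$, so it is
odd.

\smallskip\noindent\emph{Step 6. $M$ is spanned by monomials.}
Let $\gamma$ be the least $i$ not divisible by $s$ with $q_i\ne0$, or
$\gamma=\infty$ if there is none. We first show:
\begin{equation}\label{eq:gap}
\begin{gathered}
 \text{if $f\in M(0,E/2)$ has lowest exponent $n$,}\\
 \text{then $f$ has no foreign exponent below $n+\gamma$.}
\end{gathered}
\end{equation}
Suppose not, and choose a counterexample $f$ whose least foreign exponent $n'$ is
as large as possible. In the sum \eqref{eq:theta} for $(\Theta f)_{l+k}$ with
$l\le n'$, only indices $i<\gamma$ contribute, and these are multiples of $s$. So
$\Theta f\in M(0,D/2)$ has lowest exponent $n+k$ and least foreign exponent
$n'+k$. By \eqref{eq:centre}, $n'+k<E/2$. The component of $\Theta f$ in
$M(0,E/2)$ then contradicts the choice of $f$.

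Next suppose that $\gamma<E/2$. Since $s$ does not divide $\gamma$, there is
$n\in Z$ with $n'=n+\gamma$ foreign. Translating by a multiple of $k$, we may
assume $E/2<n'<D/2$, and then $n>0$. If $n>E/2$, put $f=z^n\in M$. Otherwise take
$f\in M(0,E/2)$ with lowest exponent $n$, using Step 5. In both cases all
exponents of $f$ lie in $[n,n')$. Choose $c$ with $2c\notin\Z$ and
\[
 n'-E/2<c<\min(n,k),
\]
which is possible because $\gamma<E/2$ and $n'<D/2$. Then $f\in M(c,c+E/2)$, and
\[
 (\Theta_cf)_{n'+k}=\sum_{i=0}^{\gamma}q_if_{n'-i}.
\]
If $i<\gamma$ and $q_i\neq0$, then $n'-i$ is foreign, and $f_{n'-i}=0$. For $i=0$
this holds by the choice of $f$. For $i>0$ it follows from \eqref{eq:gap}, and is
trivial when $f=z^n$. So the sum equals $q_\gamma f_n\ne0$. But $\Theta_cf\in M$,
and $n'+k$ is a foreign integer in $(D/2,D/2+k)$. This contradicts
\eqref{eq:centre}.

Hence $\gamma>E/2$. By \eqref{eq:gap} and \eqref{eq:centre}, no element of
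$M(0,D/2)$ has a foreign exponent. By Step 5 and symmetry,
\[
 M=\spn\{z^n:n\in Z,\ 0<n<D\}.
\]

\smallskip\noindent\emph{Step 7. $Z$ is $p$-periodic.}
Suppose that $l\in\supp h$ is not divisible by $s$. There is $n\in Z$ with $n+l$
foreign. Since $s$ is odd and $2s<D$, we may take $0<n<D$ and $n+l$ even. Then
$(n+l)/2$ is a foreign exponent of $A_0z^n$ or of $A_1z^n$, which is impossible.
So $s$ divides $p$.
\end{proof}

Combining this with Lemmas \ref{lem:fc} and \ref{lem:cyc}, we see that the
representation on $\overline{\spn}\{z^n:n\in Z\}=[\cK_Z]$ is irreducible for each
cycle $Z$. This is the irreducibility statement in Theorem \ref{thm:main}(a).

\begin{remark}
If $p=1$, then $A_0$ and $A_1$ generate the full matrix algebra on $\cK$, by
Burnside's theorem. By Lemma \ref{lem:fc}(b), $\cK$ is then the only minimal
subspace of $L^2(\T)$. So the least dimension of a nonzero co-invariant subspace
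is exactly $D-1$.
\end{remark}

We note two more properties of a minimal subspace $M=\cK_Z$:
\begin{gather}
 \alpha A_0+\beta A_1\text{ is singular on $M$ if and only if }\alpha\beta=0,
 \label{eq:sing}\\
 \alpha A_0+\beta A_1\text{ is nilpotent on $M$ only if }\alpha=\beta=0.
 \label{eq:nil}
\end{gather}
Indeed, if $\alpha\beta\ne0$, Lemma \ref{lem:pencil} with
$u=\alpha h_0+\beta h_1$ and $v=h_1$ gives invertibility. Step 4 shows that $A_0$
and $A_1$ have nonzero kernels in $M$. By \eqref{eq:win}, $A_0$ is invertible on
$M_{1/2}\neq0$, and $A_1$ is invertible on $M_{2k-1/2}\ne0$.

Comparing \eqref{eq:nil} with Section \ref{ss:mono}, and using Lemma
\ref{lem:fc}(b), we obtain Theorem \ref{thm:main}(c).

\subsection{Intertwining of two non-monomial cases}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
The unitaries $e_x\mapsto e_{x+a}$ and $e_x\mapsto e_{-x}$ give
\[
 \pi_{z^a\mu,O}\cong\pi_{\mu,O}\cong\pi_{\mu(1/z),-O}.
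\]
We use these freely. We may also multiply $\mu$ and $\mu'$ by the same
$U\in\mathrm U(2)$. Choose an odd $p$ with $pO=pO'=\{0\}$. Let $h,h'$ be the
conjugates of $\mu(z^p),\mu'(z^p)$. We may assume that $h$ is normalized and that
$h'$ has lowest exponent $0$. Let $M=\cK_Z$ and $M'=\cK'_{Z'}$ be the minimal
subspaces belonging to $O$ and $O'$. By Lemma \ref{lem:fc}, we must decide when
there is a unitary $X\colon M\to M'$ with $XA_i=A_i'X$. Suppose that $X$ is given.

\smallskip\noindent\emph{Step 1. $X$ is diagonal.}
The same combinations $\alpha A_0+\beta A_1$ and $\alpha A_0'+\beta A_1'$ are
singular. By \eqref{eq:sing}, applied to $h$ and to a normalization of $h'$, the
lowest and highest coefficients of $h'$ lie on the two coordinate axes. After
reflecting $\mu'$ if necessary, $h'$ is normalized too.

Call a dyadic rational $\theta\in(0,1)$ \emph{good} if
$XM(\theta D,D)=M'(\theta D',D')$. Note that $\theta D$ and $\theta D'$ are not
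integers. Since $X$ is unitary, it is equivalent to ask that
$XM(0,\theta D)=M'(0,\theta D')$. The number $1/2$ is good, because $X$
intertwines the operators $R$ and $R'$ from the proof of Theorem \ref{thm:min}.
Moreover,
\begin{align*}
 M(\theta D/2,D)&=A_0M(\theta D,D)+M(D/2,D),\\
 M(0,(\theta+1)D/2)&=A_1M(0,\theta D)+M(0,D/2).
\end{align*}
The first identity holds because $A_0z^{2j}$ has lowest exponent $j$. The second
holds because $A_1z^{2j-D}$ has highest exponent $j$. So if $\theta$ is good,
then so are $\theta/2$ and $(\theta+1)/2$. Thus every dyadic $\theta$ is good.

It follows that $Xz^n=\chi_nz^{\tau n}$ for $n\in Z\cap(0,D)$, where $\tau=D'/D$
and $\chi_n\in\T$. Both $Z\cap(0,D)$ and $Z'\cap(0,D')$ contain integers of each
parity. So comparison of $XA_iz^n$ with $A_i'Xz^n$ gives
$\supp h'=\tau\supp h$. Both supports have greatest common divisor $p$. Hence
$\tau=1$ and $Z'=Z$.

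A diagonal unitary $X$ intertwines if and only if there are $\eta_l\in\T$ with
$\mathbf b_l'=\eta_l\mathbf b_l$ and
\begin{equation}\label{eq:chi}
 \chi_{(n+l)/2}=\eta_l\chi_n\qquad
 (l\in\supp h,\quad n\in Z\cap(0,D),\quad n+l\text{ even}).
\end{equation}
It remains to solve these equations. Taking $l=0$ and $l=2k$ gives
$\chi_{j+k}/\chi_j=\eta_{2k}/\eta_0$ for $j\in Z\cap(0,D/2)$. Taking $l=E$ and
$l=D$ gives $\chi_{j+k}/\chi_j=\eta_D/\eta_E$ for $j\in Z\cap(E/2,D-k)$. The two
ranges share an element of $Z$. Therefore
\begin{equation}\label{eq:beta}
 \chi_{j+k}=\beta\chi_j\quad(j\in Z,\ 0<j<D-k),\qquad
 \beta=\eta_{2k}/\eta_0=\eta_D/\eta_E .
\end{equation}

\smallskip\noindent\emph{Step 2. The case where $Z$ meets $(0,E)$.}
Take $n\in Z\cap(0,E)$, and $l\in\{0,E\}$ of the same parity. Comparing
\eqref{eq:chi} at $n$ and at $n+2k$ gives $\beta=\beta^2$, so $\beta=1$. Extend
$\chi$ to a $k$-periodic function on $Z$. Then \eqref{eq:chi} holds for all
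$n\in Z$ with $n+l$ even, that is,
\[
 \chi_j=\eta_l\chi_{2j-l}\qquad(j\in Z,\ l\in\supp h).
\]
The case $l=0$ shows that if $\sigma\in p\Z$ and $2\sigma$ is a period of $\chi$,
then so is $\sigma$. Hence $\chi$ has an odd period $\sigma\in p\Z$. Every
$n\in Z$ is congruent modulo $\sigma$ to some $2j$ with $j\in Z$. So
$\chi_{n-l}=(\eta_0/\eta_l)\chi_n$ for all $n\in Z$ and $l\in\supp h$.

Since $\supp h$ generates $p\Z$, the ratio $\chi_{n+p}/\chi_n$ is a constant
$\omega$. The relation $\chi_j=\eta_0\chi_{2j}$ gives $\omega=\omega^2$, so
$\omega=1$. Thus $\chi$ is $p$-periodic and all $\eta_l$ equal $\eta_0$. Going
once around the cycle gives $\eta_0^{|O|}=1$. This is alternative (i).

Conversely, for any cycle $Z$, if $\eta_0^{|O|}=1$ then $\chi_j=\eta_0\chi_{2j}$
has a $p$-periodic solution. It satisfies \eqref{eq:chi} with all
$\eta_l=\eta_0$.

\smallskip\noindent\emph{Step 3. The remaining case.}
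Now $E=p$ and $Z=p\Z$, so $O=\{0\}$. Dividing the exponents by $p$, we may take
$p=1$ and $\supp h=\{0,1,2k,2k+1\}$. Equation \eqref{eq:chi} with $n=l=1$ gives
$\eta_1=1$. With $\zeta=\eta_0$, the system \eqref{eq:chi} then amounts to
\eqref{eq:beta} together with
\[
 \chi_{2j-1}=\chi_j,\qquad\chi_{2j}=\bar\zeta\chi_j\qquad(1\le j\le k).
\]
Normalize $\chi_1=1$. The last equations say that $\chi_{n+1}=\bar\zeta^{\,s_2(n)}$
for $0\le n<2k$, where $s_2$ is the binary digit sum. Condition \eqref{eq:beta}
says that $\bar\zeta^{\,s_2(n+k)-s_2(n)}=\beta$ for $0\le n<k$.

Suppose that $k$ is not a power of $2$. The exponent $s_2(n+k)-s_2(n)$ is
$s_2(k)$ at $n=0$, and it is $s_2(k)-1$ when $n$ is the largest power of $2$
below $k$. So $\zeta=\beta=1$ and $h'=h$. If $k$ is a power of $2$, the exponent
is always $1$. Then every $\zeta\in\T$ gives a solution, with
\[
 (\eta_0,\eta_1,\eta_{2k},\eta_{2k+1})=(\zeta,1,1,\bar\zeta).
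\]
This is alternative (ii). Conversely, a pair whose support is as in (ii) has
$E=1$ and $2k=2^t$ by Lemma \ref{lem:norm}, so this solution provides the stated
equivalence.
\end{proof}

\subsection{Restriction to $\UHF_2$, and low-pass filters}

Take $\mu'=\eta\mu$ in Theorem \ref{thm:main}(b), with $\eta\in\T$. The extreme
coefficients of $\mu$ are orthogonal, so necessarily $\epsilon=1$ and $a=0$. In
alternative (ii) the two inner coefficients then force $\eta=1$. Hence
\begin{equation}\label{eq:self}
 \pi_{\mu,O}\cong\pi_{\eta\mu,O'}\quad\Longrightarrow\quad
 O'=O\ \text{ and }\ \eta^{|O|}=1 .
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:main}\textup{(a)}]
An operator $Y$ as in Lemma \ref{lem:uhf} intertwines the irreducible
representations $\pi_{\eta\mu,O}$ and $\pi_{\mu,O}$. By \eqref{eq:self} and
Schur's lemma, the commutant of $\UHF_2$ has dimension at most $|O|$. It contains
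the $|O|$ projections onto the spaces $\ell^2(x+\Z)$ with $x+\Z\in O$, so it is
their span.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) follows from \eqref{eq:dec}, Theorem \ref{thm:main}(a), \eqref{eq:self}
and Section \ref{ss:mono}.

If $m$ is low-pass, then $|m_0|=\sqrt2$ at all $p$th roots of unity. So Cohen's
criterion forces $p=1$ for an orthonormal pair. A monomial low-pass pair with
support $\{a,b\}$ has $m_0=(z^a+z^b)/\sqrt2$ and $m_1=\kappa(z^a-z^b)/\sqrt2$,
because $m_0(1)=\sqrt2$ and $\|m_0\|=1$. This proves (b).

For (c), let $m,m'$ satisfy \eqref{eq:std}, with $\pi_m\cong\pi_{m'}$. By Theorem
\ref{thm:main}(c), both are monomial or neither is. In the monomial case $p$ is
determined by the dimension count in Section \ref{ss:mono} and Lemma
\ref{lem:fc}(b). As $a+b=2d-1$, this determines $m$.

In the other case write $m=z^a\mu(z^p)$ and $m'=z^{a'}\mu'(z^{p'})$. Matching the
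summands in \eqref{eq:dec} by Theorem \ref{thm:main}(b) gives $p=p'$ and
$\pi_{\mu,\{0\}}\cong\pi_{\mu',\{0\}}$. We have $\mu(1)=\mu'(1)=(\sqrt2,0)$. Since
the extreme coefficients are orthogonal, this forces $\zeta=1$ in alternative
(ii). Hence $m'(z)=z^bm(z^\epsilon)$ for some $b$. For both pairs the determinant
$m_0(z)m_1(-z)-m_1(z)m_0(-z)$ equals $2z^{2d-1}$, and therefore
\[
 (-1)^bz^{2b+\epsilon(2d-1)}=z^{2d-1}.
\]
This is possible only for $\epsilon=1$ and $b=0$. So $m'=m$.

The last assertion of (c) follows from irreducibility and Theorem
\ref{thm:main}(c), since only one pair \eqref{eq:std} is both primitive and
monomial.
\end{proof}

\begin{remark}\label{rem:ann}
Theorem 4.1 of the announcement \cite{JorICMP} states that $\pi_m$ is reducible
exactly when the polyphase matrix of $m$ has a corner of the form
$V\operatorname{diag}(z^{n_0},\dots,z^{n_r})$ with $V$ unitary. It also states
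that different filters are inequivalent unless they agree modulo such a corner.
For $N=2$ such a corner exists only for monomial pairs. The first statement
therefore misses the reducible pairs $\mu(z^p)$ with $p\ge3$ and $\mu$ not
monomial. The second misses the equivalences in Theorem \ref{thm:main}(b).
\end{remark}

\section{The case with scale $N\ge3$}

Write $m_i(z)=\sum_{r=0}^{N-1}z^rB_{ir}(z^N)$. Then $m$ is a filter system if and
only if the polyphase matrix $B(z)$ is unitary on $\T$, and in that case
\begin{equation}\label{eq:poly}
 S_i^*z^{r+Nj}=z^j\,\overline{B_{ir}(z)}\qquad(0\le r<N).
\end{equation}
Multiplying $m$ by a constant unitary does not change the commutant, and it can
be used to make $m$ low-pass. The points where $|m_0(z)|=\sqrt N$ are then those
where $m(z)$ is proportional to $m(1)$. So the rotated system is orthonormal if
\begin{equation}\label{eq:cohen}
 m(z)\notin\C\,m(1)\qquad\text{for all }z\in\T\setminus\{1\}.
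\end{equation}

\begin{remark}\label{rem:three}
For any $N\ge3$ put
\[
 m_0=1,\qquad m_1=\frac{z+z^2}{\sqrt2}\,z^{-N},\qquad
 m_2=\frac{z-z^2}{\sqrt2}\,z^{-2N},\qquad m_r=z^r\quad(3\le r<N).
\]
This filter system satisfies \eqref{eq:cohen}. It involves more than $N$
exponents, two of them consecutive. Nevertheless $\C1$ and $\spn\{z,z^2\}$ are
orthogonal co-invariant subspaces, so $\pi_m$ is reducible. Reducible systems of
this kind occur already in \cite{BJloop}; see also \cite{Kri}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Split $\Omega=\{1,\dots,\dim\mathfrak B\}\subset\{1,\dots,N-1\}$ into consecutive
blocks, one block of length $w^2$ for each simple summand
$\mathrm{Mat}_w(\C)$ of $\mathfrak B$. For a block with first element $o$ and
length $w^2$, let $\omega$ be a primitive $w$th root of unity, and put
\[
 \Phi_{ac}(z)=w^{-1/2}\,\omega^{ac}z^{o+a+wc}\qquad(0\le a,c<w).
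\]
The matrix $\Phi(z)$ is unitary on $\T$. Its entries are monomials whose
exponents run once through the block. Attach to the block the $w^2$ filters
\[
 m_{ab}(z)=\sqrt w\,\bigl(\Phi(z)\Phi(z^N)^*\bigr)_{ab}
 =\sum_cz^{o+a+wc}\,\omega^{ac}\,\overline{\Phi_{bc}(z^N)} .
\]
For each $r\in\{0,\dots,N-1\}\setminus\Omega$ add the filter $m_r=z^{r-N}$. The
polyphase matrix is block diagonal. Its blocks are the unitary matrices
$(\omega^{ac}\overline{\Phi_{bc}})_{b,c}$ and the scalars $z^{-1}$. So we have a
filter system of scale $N$.

By \eqref{eq:poly},
\[
 S_{ab}^*\Phi_{a'c}=w^{-1/2}\delta_{aa'}\Phi_{bc},
\]
and all the other $S_i^*$ annihilate $\Phi_{a'c}$. So each column of $\Phi$ spans
a co-invariant subspace, on which the $\sqrt w\,S_{ab}^*$ act as matrix units.
These subspaces are minimal and mutually orthogonal, and their sum is
$\spn\{z^n:n\in\Omega\}$. Two of them are isomorphic exactly when they come from
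the same block, and then they are unitarily so. By Lemma \ref{lem:fc} the
commutant is $\mathfrak B$, provided that this sum is cyclic.

Each $S_i^*$ maps $z^{r+Nj}$, where $0\le r<N$, to a multiple of some $z^{l+j}$
with $l\in\Omega$; here $l=1$ if $r\notin\Omega$. Let $j'=\lfloor(l+j)/N\rfloor$.
If $j<0$ then $j<j'\le0$. If $j\ge2$ then $0\le j'<j$. If $j=1$ then $j'=0$,
unless $l+j=N$; and $z^N$ is mapped into $\C z^2$, where $2<N$. If $j=0$ the new
exponent lies in $\Omega$. So for every $n$, all sufficiently long words $S_I^*$
map $z^n$ into $\spn\{z^l:l\in\Omega\}$. This proves cyclicity.

It remains to check \eqref{eq:cohen}. Suppose that $m(z)=\zeta m(1)$ with
$z\in\T$. The filter $m_0=z^{-N}$ gives $\zeta=z^{-N}$. The first block gives
$\Phi(z)=\zeta\Phi(z^N)$, and its $(0,0)$ entry reads $z=\zeta z^N$. Hence $z=1$.
\end{proof}

\section{Conclusions}

For polynomial filters of scale two, in every genus, we have obtained:
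\begin{enumerate}
\item[(i)] the decomposition of the representation of $\cO_2$, read off from the
exponents of the filters;
\item[(ii)] the minimal subspaces that generate the summands, and the restriction
of each non-monomial summand to $\UHF_2$;
\item[(iii)] all unitary equivalences involving a non-monomial summand, the
monomial summands having been classified earlier.
\end{enumerate}
For scale $N\ge3$ we have shown that the analogous irreducibility criterion is
false, and that arbitrary multiplicities occur when $N$ is large. We do not give
a classification in those scales. Non-polynomial filters, and filters in several
variables, are not treated here.

\end{document}
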